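\documentclass[11pt,a4paper]{article}
\usepackage[hmargin=20mm,vmargin=20mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black,urlcolor=blue]{hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\M}{\mathcal M}
\newcommand{\gh}{\mathrm{GH}}
\newcommand{\hd}{\mathrm H}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\dis}{dis}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\arxiv}[1]{\href{https://arxiv.org/abs/#1}{arXiv:#1}}
\title{Failure of linear local contractibility\\ in the Gromov--Hausdorff space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}
We answer a question of Ishiki by showing that small Gromov--Hausdorff
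balls of radius $r$ need not contract in concentric balls of radius $Cr$,
even if $C$ depends on the center. Every prescribed modulus of local
contractibility fails at a generic compact metric space. A linear modulus
does exist when the center has finitely many isometries and satisfies a
linear Hyers--Ulam estimate.
\end{abstract}

\section{Introduction}

Let $\M$ be the set of isometry classes of nonempty compact metric spaces
with the Gromov--Hausdorff distance, and let $B(X,r)$ denote its open balls.
A.~O.~Ivanov, N.~K.~Nikolaeva and A.~A.~Tuzhilin showed that $\M$ is
geodesic \cite{INT}. Y.~Ishiki proved that it is homeomorphic to the Hilbert
space \cite{Ishiki}. In particular, small balls contract in small sets.
Ishiki asked whether this happens with linear control. We say that $\M$ is
\emph{$C$-contractible at $X$}, where $C\ge1$, if for all sufficiently small
$r$ there is a continuous map
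\[
 \Phi:B(X,r)\times[0,1]\to B(X,Cr),\qquad
 \Phi(Y,0)=Y,\quad \Phi(Y,1)=X,\quad \Phi(X,t)=X .
\]
His question \cite[Question~15.4]{Ishiki} has two parts. Does every $X$ admit
such a constant $C$? Can $C$ be chosen independently of $X$?

Related problems have been studied for \emph{clouds}, the classes of possibly
unbounded spaces at finite mutual distance. I.~N.~Mikhailov contracted the
cloud of a normed space by a homotopy that is Lipschitz in the space
variable \cite{Mikhailov}. Homotopy types of other clouds are studied
in \cite{clouds}. In $\M$ every loop is contractible, so an obstruction has
to measure how far a contraction must travel.

The answer to both parts of Ishiki's question is negative. It stays negative
if $Cr$ is replaced by any prescribed function that tends to zero.

\begin{theorem}\label{thm:generic}
Let $\omega:(0,\infty)\to(0,\infty)$ satisfy $\omega(r)\ge r$ and
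$\omega(r)\to0$ as $r\downarrow0$. There is a dense $G_\delta$ set
$\mathcal G\subset\M$ with the following property. For every
$X\in\mathcal G$ and every $q\ge1$, there are arbitrarily small $r$ for which
the homomorphism
\[
 H_q(B(X,r);\Z)\longrightarrow H_q(B(X,\omega(r));\Z)
\]
induced by inclusion is nonzero.
\end{theorem}

With $\omega(r)=r+\sqrt r$, we see that a generic $X$ admits no constant $C$.
It also follows that no homeomorphism between $\M$ and the Hilbert space is a
uniform homeomorphism on any nonempty open set (Corollary~\ref{cor:uniform}).

Our examples have approximate isometries that are far from isometries,
relative to their distortion. To exclude this we use a condition of
Hyers--Ulam type \cite{HU}. For $L\ge1$, call $X\in\M$ \emph{$L$-stable} if
there is $\delta_X>0$ such that every correspondence $R\subset X\times X$
with $\dis R<\delta_X$ admits an isometry $g$ of $X$ with
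\[
 d_X(gx,x')\le L\dis R\qquad((x,x')\in R).
\]

\begin{theorem}\label{thm:stable}
If $X\in\M$ is $L$-stable and has a finite isometry group, then $\M$ is
$8L$-contractible at $X$. The order of this constant is optimal: for every
integer $N\ge8$ there is a $3N$-stable space with trivial isometry group at
which $\M$ is not $C$-contractible for any $C<N/10$.
\end{theorem}

Thus there is no common constant even among the spaces that admit one.
Theorem~\ref{thm:stable} applies to finite spaces and to closed Riemannian
manifolds with finite isometry group. We make no positive claim for infinite
isometry groups.

For the negative results, we attach a point of the plane to each well
separated subset of a space. We arrange many such points along a closed
curve and move each of them to the position of the next. This is a very
short loop in $\M$, but together the points travel once around the curve,
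and a circle-valued function on a much larger ball records this. For the
positive result, stability gives a map from each nearby space to the
$1$-Lipschitz functions on $X$, canonical up to an isometry of $X$. We carry
out the contraction among subsets of this function space.

\section{Preliminaries}

\subsection*{Correspondences}
A subset $Q\subset Y\times Z$ is a \emph{correspondence} if every point of
either space occurs in some pair of $Q$. Its \emph{distortion} $\dis Q$ is
the supremum of $|d_Y(y,y')-d_Z(z,z')|$ over $(y,z),(y',z')\in Q$, and
$d_{\gh}(Y,Z)=\frac12\inf_Q\dis Q$. We treat correspondences as relations.
Thus $Q(S)$ is the image of $S\subset Y$, $Q^{-1}$ is the inverse, and $QP$
is the composition in which $P$ is applied first. We have
$\dis(QP)\le\dis Q+\dis P$.

The Hausdorff distance $d_{\hd}$ between two subsets of one metric space is
an upper bound for their Gromov--Hausdorff distance. The space $\M$ is
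complete, and the finite spaces are dense in it. See \cite[Chapter~7]{BBI}
and \cite[Chapter~11]{Petersen} for these facts. The answers to Ishiki's
question are the same for closed balls.

\subsection*{Islands}
Let $S$ be a nonempty proper subset of $Y\in\M$. Put $a=\diam S$, and let $b$
be the infimum of the distances between points of $S$ and points of
$Y\setminus S$. We call $S$ an \emph{island} if $a<b$. Its \emph{label} is
$\lambda(S)=(a,b)$ and its \emph{gap} is $b-a$. Distances between labels are
measured in the maximum norm of $\R^2$. Well separated subsets are also used
in \cite{clouds}, to recover a parameter modulo one from an unbounded space.

For each $s>0$, only finitely many islands of $Y$ have gap at least $s$.
Indeed, cover $Y$ by finitely many sets of diameter less than $s$. Each such
island is a union of members of this cover.

\begin{lemma}\label{lem:island}
Let $Q$ be a correspondence of distortion $\delta$ between $Y$ and $Z$, and
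let $S\subset Y$ be an island with gap greater than $2\delta$. Then $Q(S)$ is
an island, $Q^{-1}(Q(S))=S$, and
$\|\lambda(Q(S))-\lambda(S)\|_\infty\le\delta$.
\end{lemma}
\begin{proof}
Write $\lambda(S)=(a,b)$. A point of $Q(S)$ and a point of $Q(Y\setminus S)$
are at distance at least $b-\delta>0$. These two nonempty sets cover $Z$, so
they are complementary. This gives $Q^{-1}(Q(S))=S$. By the definition of
distortion, each coordinate of the label changes by at most $\delta$.
Since $a+\delta<b-\delta$, the set $Q(S)$ is an island.
\end{proof}

\section{A circle-valued invariant}

Write $\T=\R/\Z$. Consider the compact region
\[
 D=\{(a,b):6\le b\le8,\ \ 0\le a-2\le(b-6)(8-b)\}
\]
with corners $p_1=(2,6)$ and $p_2=(2,8)$. Define
$\varphi:\R^2\setminus\{p_1,p_2\}\to\T$ by
\[
 \varphi(a,b)=\frac{a-2}{(b-6)(8-b)}\pmod 1\quad\text{on }D\setminus\{p_1,p_2\},
 \qquad \varphi=0\quad\text{outside }D .
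\]
The quotient equals $0$ on one boundary arc of $D$ and $1$ on the other, so
$\varphi$ is continuous.

For $s>0$, let $\mathcal U_s\subset\M$ consist of the spaces that have no
island with label $sp_1$ or $sp_2$. Put
\[
 \theta_s(Y)=\sum_{S}\varphi(\lambda(S)/s)\in\T\qquad(Y\in\mathcal U_s),
\]
where $S$ ranges over the islands of $Y$. Since $b-a\ge3$ on $D$, only
finitely many terms are nonzero.

\begin{lemma}\label{lem:theta}
The map $\theta_s:\mathcal U_s\to\T$ is continuous.
\end{lemma}
\begin{proof}
Fix $Y\in\mathcal U_s$, and let $\mathcal S$ be the finite family of its
islands with gap at least $s$. Let $Q$ be a correspondence of distortion
$\delta<s/2$ between $Y$ and $Z\in\mathcal U_s$. By Lemma~\ref{lem:island},
the sets $Q(S)$ for $S\in\mathcal S$ are distinct islands of $Z$.
Conversely, an island $T\subset Z$ with label in $sD$ has gap at least $3s$.
The same lemma for $Q^{-1}$ shows that $S=Q^{-1}(T)$ belongs to $\mathcal S$
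and that $T=Q(S)$. Hence
\[
 \theta_s(Z)=\sum_{S\in\mathcal S}\varphi\bigl(\lambda(Q(S))/s\bigr).
\]
Each argument is within $\delta/s$ of the point $\lambda(S)/s$, at which
$\varphi$ is continuous. The sum therefore tends to $\theta_s(Y)$ as
$\delta\to0$.
\end{proof}

Let $\gamma:\T\to\R^2$ traverse the boundary of the square $[1,3]\times[5,7]$
clockwise with constant speed $8$. This curve stays at distance at least $1$
from $p_1$ and $p_2$. It meets $D$ exactly in the segment $[2,3]\times\{7\}$,
on which $\varphi(a,7)=a-2$. Thus $\varphi\circ\gamma$ has degree one. For
every positive integer $N$, the map
\begin{equation}\label{eq:degree}
 f_N:\T\to\T,\qquad
 f_N(t)=\sum_{j=0}^{N-1}\varphi\Bigl(\gamma\Bigl(\frac{j+t}N\Bigr)\Bigr)
\end{equation}
also has degree one. Indeed, replacing $t$ by $t+1$ permutes the summands,
and their increments over $0\le t\le1$ add up to the increment of
$\varphi\circ\gamma$ over a full period. This is the familiar way to detect
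the fundamental group of a symmetric product of the circle; compare \cite{DT}.

\section{Short loops that need large contractions}

Fix a finite metric space $F$ and a point $o\in F$. Let the index $i$ range
over $\{1,\dots,k\}$ or over all positive integers. Choose integers $N_i\ge8$
and scales $s_i=20^{1-i}s_1>0$ such that every nonzero distance in $F$ is at
least $20s_1$. For real parameters $t=(t_i)$, put
\[
 (a_{ij},b_{ij})=s_i\,\gamma\Bigl(\frac{j+t_i}{N_i}\Bigr)\qquad(0\le j<N_i).
\]
Take distinct coordinate vectors $e_{ij}$ in $c_0$, and give $F\times c_0$
the maximum metric. Define
\[
 S_{ij}=\bigl\{(o,b_{ij}e_{ij}),\ (o,(a_{ij}+b_{ij})e_{ij})\bigr\},\qquad
 W(t)=(F\times\{0\})\cup\bigcup_{i,j}S_{ij}.
\]
The set $W(t)$ is compact, and $d_{\gh}(W(t),F)\le10s_1$. Adding $1$ to $t_i$
permutes the labels at scale $s_i$, so it does not change the isometry class
of $W(t)$. Along $\gamma$, the change of $b$ and the change of $a+b$ are both
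bounded by arclength. Consequently
\begin{equation}\label{eq:short}
 d_{\gh}(W(t),W(t'))\le\sup_i\frac{8s_i}{N_i}|t_i-t'_i| .
\end{equation}

\begin{lemma}\label{lem:model}
Each $S_{ij}$ is an island with label $(a_{ij},b_{ij})$. For fixed $i$, these
are the only subsets of $W(t)$ with diameter in $(s_i/2,5s_i)$. Moreover,
\[
 B(W(t),s_i/2)\subset\mathcal U_{s_i},\qquad \theta_{s_i}(W(t))=f_{N_i}(t_i).
\]
\end{lemma}
\begin{proof}
The diameter of $S_{ij}$ is $a_{ij}\in[s_i,3s_i]$. All other points are at
distance at least $b_{ij}\ge5s_i$ from it, with equality for $(o,0)$. This
proves the first assertion.

Any nonzero distance that is not the distance within one of these pairs is
either at least $20s_1$ or lies in some interval $[5s_l,10s_l]$. Since
$10s_{i+1}=s_i/2$, two points at a distance in $(s_i/2,5s_i)$ must form a pair
$S_{ij}$. A set with diameter in this interval contains such a pair, and it
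cannot contain a third point. This proves the second assertion. As
$2\le a\le3$ on $D$, it also gives the formula for $\theta_{s_i}$.

Finally, let $Y\in B(W(t),s_i/2)$, and take a correspondence between $Y$ and
$W(t)$ of distortion less than $s_i$. An island of $Y$ with label $s_ip_1$ or
$s_ip_2$ would have gap at least $4s_i$. By Lemma~\ref{lem:island}, its image
would be an island whose label differs from it by less than $s_i$. The image
would have diameter in $(s_i,3s_i)$, so it would be a pair $S_{ij}$. This is
impossible, because $\gamma$ stays at distance at least $1$ from $p_1$ and
$p_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:generic}]
Fix $k\ge1$, a finite space $F$, and a sufficiently small $s_1$. Use the $k$
scales $s_1,\dots,s_k$. Choose $0<r<1/k$ with $r+\omega(r)<s_k/2$, and only
then choose all $N_i>8s_1/r$. Every point of $\T^k$ has a representative with
all $|t_i|\le1/2$. By \eqref{eq:short}, $W$ is therefore a continuous map from
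$\T^k$ to $B(W(0),r/2)$.

For every $X\in B(W(0),r/2)$ we have
\[
 W(\T^k)\subset B(X,r)\subset B(X,\omega(r))\subset B(W(0),s_k/2).
\]
By Lemmas~\ref{lem:theta} and~\ref{lem:model}, the map
$\Theta=(\theta_{s_1},\dots,\theta_{s_k})$ is defined and continuous on the
last ball. The composition $\Theta\circ W$ is the product of the degree-one
maps \eqref{eq:degree}, so it is homotopic to the identity of $\T^k$. It
follows that the inclusion $B(X,r)\subset B(X,\omega(r))$ is nonzero on $H_q$
for $1\le q\le k$.

Let $\mathcal O_k$ be the union of the balls $B(W(0),r/2)$ over all these
choices. It is open. It is dense because $F$ is an arbitrary finite space and
$s_1$ may be arbitrarily small. By Baire's theorem,
$\mathcal G=\bigcap_k\mathcal O_k$ is the required dense $G_\delta$ set.
\end{proof}

\begin{corollary}\label{cor:uniform}
No nonempty open subset of $\M$ is uniformly homeomorphic to an open subset
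of a normed space.
\end{corollary}
\begin{proof}
Suppose $h:U\to V$ is such a homeomorphism. Let $\alpha$ and $\beta$ be the
moduli of continuity of $h$ and $h^{-1}$. For $X\in U$ and small $r$, the set
$h(B(X,r))$ lies in the closed ball of radius $\alpha(r)$ about $h(X)$, and
that ball lies in $V$. Pull back its radial contraction. This contracts
$B(X,r)$ in $B(X,\omega(r))$, where $\omega(r)=r+\min\{1,\beta(\alpha(r))\}$.
Thus $U$ misses the dense set given by Theorem~\ref{thm:generic}.
\end{proof}

\paragraph{Explicit counterexamples.}
Take $F=\{o\}$, $s_1=1$, and infinitely many scales. Then $X=W(0)$ is a compact
subset of $c_0$ whose only accumulation point is $0$. Varying $t_i$ alone gives
a loop in $B(X,r_i)$, where $r_i=5s_i/N_i$. The map $\theta_{s_i}$ shows that
this loop is not contractible in
\begin{equation}\label{eq:lower}
 B(X,s_i/2)=B(X,N_ir_i/10).
\end{equation}
For $N_i=i+7$, the space $\M$ is therefore not $C$-contractible at $X$ for
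any $C$. The following lemma and \eqref{eq:lower} prove the second assertion
of Theorem~\ref{thm:stable}.

\begin{lemma}\label{lem:sharp}
If all $N_i$ equal $N$, then this space $X$ is $3N$-stable and has no
nontrivial isometries.
\end{lemma}
\begin{proof}
Let $R\subset X\times X$ be a correspondence of distortion $\delta<4/N$. Call
an index $i$ \emph{coarse} if $\delta<4s_i/N$. For such $i$ we have
$\delta<s_i/2$, while the gap of $S_{ij}$ is at least $2s_i$.
Lemmas~\ref{lem:island} and~\ref{lem:model} give $R(S_{ij})=S_{ij'}$ for some
$j'$, and the two labels differ by at most $\delta$. The distance between two
points on the boundary of our square is at least half the length of the
shorter boundary arc joining them. Distinct labels at scale $s_i$ thus differ
by at least $4s_i/N$. Hence $R(S_{ij})=S_{ij}=R^{-1}(S_{ij})$.

Let $T$ be the complement in $X$ of all pairs with coarse indices. Then
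$0\in T$ and $R(T)=T$. A point $x$ of a pair with coarse index $i$ is at
distance exactly $\|x\|$ from every point of $T$. Therefore $(x,x')\in R$
implies $\bigl|\|x\|-\|x'\|\bigr|\le\delta<s_i$, which forces $x'=x$.

If $\delta=0$, then $T=\{0\}$ and $R$ is the identity. Otherwise, let $l$ be
the first index that is not coarse. Then $\diam T\le10s_l\le3N\delta$. In
both cases $d_X(x,x')\le3N\delta$ for all $(x,x')\in R$.
\end{proof}

\section{Distance profiles near a stable space}

For the rest of the proof, $X$ is $L$-stable and its isometry group $G$ is
finite. Choose $r_0>0$ so small that $\eta=20r_0$ satisfies
\[
 2\eta\le\delta_X,\qquad
 6L\eta\le\max_{x\in X}d_X(gx,x)\quad(g\in G\setminus\{\id\}).
\]
Let $Y\in B(X,r_0)$. Call a correspondence $Q\subset Y\times X$ \emph{fine} if
$\dis Q<\eta$. For fine $Q,Q'$, stability gives an isometry $g=g(Q,Q')$ with
\begin{equation}\label{eq:compare}
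 d_X(gx,x')\le L(\dis Q+\dis Q')<2L\eta\qquad((x,x')\in Q'Q^{-1}).
\end{equation}
Suppose $h\in G$ satisfies $d_X(hx,x')\le4L\eta$ on some correspondence
contained in $Q'Q^{-1}$. Then $\max_x d_X(gx,hx)<6L\eta$, so $h=g$. In
particular $g(Q,Q')$ is unique. The same observation gives the following
identities whenever all arguments of $g$ are fine:
\begin{equation}\label{eq:rules}
\begin{gathered}
 g(Q,Q'')=g(Q',Q'')g(Q,Q'),\qquad g(Q,hQ)=h,\\
 g(QP,Q'P)=g(Q,Q'),\qquad g(Q,Q')=\id\ \text{ if }Q\subset Q'.
\end{gathered}
\end{equation}
Here $P\subset Z\times Y$ is a correspondence. For the first identity, apply
\eqref{eq:compare} twice. For the other three, note that $(hQ)Q^{-1}$ contains
the graph of $h$, that $(Q'P)(QP)^{-1}$ contains $Q'Q^{-1}$, and that
$Q'Q^{-1}$ contains the diagonal when $Q\subset Q'$.

Write $Q\sim Q'$ if $g(Q,Q')=\id$. By \eqref{eq:rules}, this is an equivalence
relation, and $G$ acts transitively on its classes. We call a class a
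\emph{marking} of $Y$. Since the action preserves distortion, the infimum of
$\dis Q$ over any marking is $2d_{\gh}(Y,X)$.

Let $E$ be the set of real $1$-Lipschitz functions on $X$, with the uniform
metric. It is convex, and its closed bounded subsets are compact by the
Arzel\`a--Ascoli theorem. It contains the isometric copy
$K=\{d_X(x,\cdot):x\in X\}$ of $X$. Given a marking $\mathcal C$, define the
\emph{profile} $k_y\in E$ of a point $y\in Y$ by
\begin{equation}\label{eq:profile}
 k_y(x)=\inf\bigl\{d_X(x',x)+2L\dis Q:\ Q\in\mathcal C,\ (y,x')\in Q\bigr\}.
\end{equation}
Changing the marking by $g\in G$ replaces every $k_y$ by $k_y\circ g^{-1}$.
This operation is an isometry of $E$ that preserves $K$.

\begin{lemma}\label{lem:profile}
Let $Y\in B(X,r_0)$ have a marking $\mathcal C$.
\begin{enumerate}
\item[\rm(a)] If $Q_0\in\mathcal C$ and $(y,x_0)\in Q_0$, then
$\|k_y-d_X(x_0,\cdot)\|_\infty\le2L\dis Q_0$.
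\item[\rm(b)] Let $Z\in B(X,r_0)$, and let $P\subset Z\times Y$ be a
correspondence of distortion $\varepsilon<4r_0$. Then $Z$ has a marking for
which $\|k_z-k_y\|_\infty\le2L\varepsilon$ for all $(z,y)\in P$.
\item[\rm(c)] The map $y\mapsto k_y$ is continuous.
\end{enumerate}
\end{lemma}
\begin{proof}
The pair $(Q_0,x_0)$ contributes $d_X(x_0,x)+2L\dis Q_0$ to
\eqref{eq:profile}. For any competitor $(Q,x')$, inequality
\eqref{eq:compare} gives
\[
 d_X(x',x)+2L\dis Q\ge d_X(x_0,x)-L\dis Q_0+L\dis Q .
\]
This proves (a). It also shows that competitors with $\dis Q>3\dis Q_0$ may
be omitted. Fix $Q_0\in\mathcal C$ with $\dis Q_0<2r_0$. We conclude that
profiles can be computed using only correspondences of distortion less than
$6r_0$. The same holds for every marking of $Z$.

For (b), mark $Z$ by the class of $Q_0P$. If $Q\in\mathcal C$ and
$\dis Q<6r_0$, then $QP$ is fine and $QP\sim Q_0P$ by \eqref{eq:rules}. When
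$(z,y)\in P$, every competitor $(Q,x')$ for $k_y$ thus gives a competitor
$(QP,x')$ for $k_z$. Hence $k_z\le k_y+2L\varepsilon$. Conversely, if
$Q'\sim Q_0P$ and $\dis Q'<6r_0$, then
\[
 Q'P^{-1}\sim Q_0PP^{-1}\sim Q_0 .
\]
All three correspondences are fine, and the last equivalence follows from
$Q_0\subset Q_0PP^{-1}$. This gives $k_y\le k_z+2L\varepsilon$.

For (c), take $y,y'\in Y$ at distance less than $4r_0$, and let $P$ be the
diagonal of $Y$ together with $(y',y)$. Its distortion is at most
$d_Y(y,y')$. Since $Q_0\subset Q_0P$, the marking constructed in (b) is
$\mathcal C$ itself. Thus $\|k_y-k_{y'}\|_\infty\le2L\,d_Y(y,y')$.
\end{proof}

Put
\[
 A_Y=\{k_y:y\in Y\},\qquad \rho_Y(y,y')=\|k_y-k_{y'}\|_\infty,\qquad
 w_Y=d_{\hd}(A_Y,K).
\]
The set $A_Y$ is compact, and $\rho_Y$ and $w_Y$ do not depend on the marking.
Part (a) of the lemma gives
\begin{equation}\label{eq:size}
 w_Y\le4L\,d_{\gh}(Y,X),\qquad
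 |\rho_Y-d_Y|\le2(4L+1)\,d_{\gh}(Y,X)\le10L\,d_{\gh}(Y,X).
\end{equation}
In particular $A_X=K$ and $\rho_X=d_X$.

\section{The two steps of the contraction}

We use two devices from \cite[Section~5]{Mikhailov}: interpolation between a
metric and the pseudometric of its profiles, and enlargement by closed
neighborhoods inside a convex set. The estimates we need are proved below.
Throughout, $Y,Z\in B(X,r_0)$, and $P$ is a correspondence between them of
distortion $\varepsilon<4r_0$. The infimum of these distortions is
$2d_{\gh}(Y,Z)$. We choose the markings as in Lemma~\ref{lem:profile}(b).

\subsection*{Step 1. Pass from \(Y\) to \(A_Y\)}

Let $F_t(Y)$ be the metric space obtained from the pseudometric
$(1-t)d_Y+t\rho_Y$ by identifying points at distance zero. It is a continuous
image of $Y$, so it is compact. We have $F_0(Y)=Y$ and $F_1(Y)=A_Y$, and
\begin{equation}\label{eq:step1}
 d_{\gh}(F_t(Y),F_t(Z))\le4L\,d_{\gh}(Y,Z),\qquad
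 d_{\gh}(F_t(Y),F_s(Y))\le5L\,d_{\gh}(Y,X)|t-s|.
\end{equation}
\begin{proof}
By Lemma~\ref{lem:profile}(b), $P$ has distortion at most $4L\varepsilon$ for
the pseudometrics $\rho_Z$ and $\rho_Y$. Since $L\ge1$, the same bound holds at
every time $t$. This gives the first inequality. For the second, use the
diagonal of $Y$ and \eqref{eq:size}.
\end{proof}

\subsection*{Step 2. Pass from \(A_Y\) to \(K\) inside \(E\)}

For compact $A\subset E$ and $u\ge0$, the set
$A^{[u]}=\{f\in E:\dist(f,A)\le u\}$ is compact. Writing $w=w_Y$, put
\[
 G_t(Y)=A_Y^{[tw]},\qquad
 H_t(Y)=A_Y^{[(1-t)w]}\cup K^{[tw]},\qquad
 J_t(Y)=K^{[(1-t)w]} .
\]
Their isometry classes do not depend on the marking. The inclusions
$K\subset A_Y^{[w]}$ and $A_Y\subset K^{[w]}$ show that these three paths join
up and lead from $A_Y$ to $K$. Each $\Psi\in\{G,H,J\}$ satisfies
\begin{equation}\label{eq:step2}
 d_{\gh}(\Psi_t(Y),\Psi_t(Z))\le8L\,d_{\gh}(Y,Z),\qquad
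 d_{\gh}(\Psi_t(Y),\Psi_s(Y))\le4L\,d_{\gh}(Y,X)|t-s|.
\end{equation}
\begin{proof}
The segment from $f\in E$ to a nearest point of $A$ lies in $E$. Hence
$\dist(f,A^{[u]})\le\max\{0,\dist(f,A)-u\}$, and so
\[
 d_{\hd}\bigl(A_1^{[u]},A_2^{[v]}\bigr)\le d_{\hd}(A_1,A_2)+|u-v| .
\]
The Hausdorff distance between two unions is at most the larger of the
distances between their respective terms. By Lemma~\ref{lem:profile}(b),
\[
 |w_Y-w_Z|\le d_{\hd}(A_Y,A_Z)\le2L\varepsilon .
\]
It follows that $d_{\hd}(\Psi_t(Y),\Psi_t(Z))\le4L\varepsilon$ and
$d_{\hd}(\Psi_t(Y),\Psi_s(Y))\le w_Y|t-s|$. Take the infimum over $P$ in the
first bound and use \eqref{eq:size} in the second.
\end{proof}

\paragraph{End of the proof of Theorem~\ref{thm:stable}.}
Define $\Phi$ by running $F,G,H,J$ in turn, each for a quarter of the unit
interval. Then $\Phi(Y,0)=Y$ and $\Phi(Y,1)=X$. By \eqref{eq:size},
$\Phi(X,t)=X$ for all $t$. The estimates \eqref{eq:step1} and \eqref{eq:step2}
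combine to give
\[
 d_{\gh}\bigl(\Phi(Z,t),\Phi(Y,s)\bigr)
 \le8L\,d_{\gh}(Z,Y)+20L\,d_{\gh}(Y,X)|t-s| .
\]
So $\Phi$ is continuous. Setting $Y=X$ shows that it maps
$B(X,r)\times[0,1]$ into $B(X,8Lr)$ for every $r\le r_0$. The assertion about
optimality was proved in Lemma~\ref{lem:sharp} and \eqref{eq:lower}.\qed

\paragraph{Examples.}
A finite space is $1$-stable, since each of its self-correspondences of
sufficiently small distortion is the graph of an isometry.

A closed connected smooth Riemannian $n$-manifold $X$ with finite isometry
group is $L$-stable for some $L$. Otherwise, there are correspondences $R_m$
with $\dis R_m<1/m$ that violate the stability inequality with $L=m$ for every
isometry. A subsequence converges in Hausdorff distance to the graph of an
isometry, and after composing with its inverse we may assume that it is the
identity. Then $\sigma_m=\sup_{(x,x')\in R_m}d(x,x')$ tends to zero and
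$\sigma_m>m\dis R_m$. Choose $h_m(x)\in R_m(\{x\})$ and put
$V_m(x)=\sigma_m^{-1}\exp_x^{-1}h_m(x)$. We have
$1-1/m\le\sup|V_m|\le1$. Taylor's formula gives
\[
 \langle\nabla_xd(x,y),V_m(x)\rangle+\langle\nabla_yd(x,y),V_m(y)\rangle\to0
\]
uniformly on compact sets of pairs with $0<d(x,y)<\operatorname{inj}X$.

Near any point, choose $y_1,\dots,y_n$ in this range of distances so that the
vectors $\nabla_xd(x,y_i)$ form a basis. The last formula then expresses
$V_m(x)$, up to a uniformly vanishing error, as a linear function of
$V_m(y_1),\dots,V_m(y_n)$ with smooth coefficients in $x$. By compactness of
$X$, a subsequence converges uniformly to a smooth field $V$ with
$\max|V|=1$. In the limit, the formula says that the flow of $V$ preserves
small distances. Thus $V$ is a nonzero Killing field, which contradicts the
finiteness of the isometry group.

\end{document}
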